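\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Heat content and generalized Hardy inequalities:\\ a proof via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with an improved constant, of the bound of van den Berg and Gilkey for the heat content of a complete Riemannian manifold satisfying a generalized Hardy inequality. The whole range of exponents follows from one $L^2$ estimate for the resolvent.\\\\
2020 Mathematics Subject Classification 35K05, 58J35.
\end{abstract}

\section{Introduction}\label{sec1}

Let $M$ be a smooth, complete Riemannian manifold with boundary $\partial M$ and interior $M_0$. We write $H^1_0$ for the closure of $C_c^\infty(M_0)$ in $H^1(M_0)$. The Dirichlet Laplacian $-\Delta$ is the self-adjoint operator associated with the form $\int_M|\nabla\varphi|^2$ on $H^1_0$, and $p_M(x,y;t)$ is the kernel of $e^{t\Delta}$. The heat content of $M$ is
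\begin{equation}\label{eq1}
Q_M(t)=\int_M\int_M p_M(x,y;t)\,dx\,dy,\qquad t>0.
\end{equation}
Here and below, integrals over $M$ are understood to be over $M_0$.

If $M$ has infinite volume then $Q_M(t)$ may be infinite. Let $\delta(x)$ be the distance from $x$ to $\partial M$. Van den Berg and Gilkey \cite{BG} assumed the generalized Hardy inequality
\begin{equation}\label{eq2}
\int_M|\nabla\varphi|^2\ge c\int_M\frac{\varphi^2}{\delta^\gamma},\qquad \varphi\in H^1_0,
\end{equation}
where $c>0$ and $\gamma\in(0,2]$. Their main result (Theorem 1 in \cite{BG}) states that if $\delta^\beta$ is integrable for some $\beta\in(0,2\gamma]$, then for all $t>0$
\begin{equation}\label{eq3}
Q_M(t)\le\left(\frac{(\beta+\gamma)^2}{2e\beta\gamma c}\right)^{\beta/\gamma}
\left(\int_M\delta^\beta\right)t^{-\beta/\gamma}.
\end{equation}
We prove the following.

\begin{theorem}\label{The1}
Assume \eqref{eq2}, and let $\beta\in(0,2\gamma]$ be such that $\int_M\delta^\beta<\infty$. Then for all $t>0$
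\begin{equation}\label{eq4}
Q_M(t)\le\left(\frac{9\beta}{8e\gamma c}\right)^{\beta/\gamma}
\left(\int_M\delta^\beta\right)t^{-\beta/\gamma}.
\end{equation}
\end{theorem}

Theorem \ref{The1} contains \eqref{eq3}, since
\[
\frac{9\beta}{8e\gamma c}
=\left(\frac{3\beta}{2\beta+2\gamma}\right)^2\frac{(\beta+\gamma)^2}{2e\beta\gamma c}
\]
and $3\beta\le2\beta+2\gamma$. The constants agree for $\beta=2\gamma$, and the one in \eqref{eq4} is strictly smaller otherwise.

The proof in \cite{BG} is parabolic. One solves the heat equation with an initial datum cut off near $\partial M$, and shows that the solution $u$ is integrable. The derivative $\frac{d}{dt}\int_Mu^p$, where $p=1+\gamma/\beta$, is then estimated in two ways. One estimate uses \eqref{eq2}. The other uses the Cauchy--Schwarz inequality and separate bounds for $\int_Mu^{2p-2}$ and $\int_M(\partial u/\partial t)^2$. H\"older's inequality links the two. Further heat content bounds under a Hardy inequality were obtained in \cite{B06,B07,BGGK}. The proofs in \cite{BGGK} again start from $\frac{d}{dt}\int_Mu^p$. They allow singular data and larger $\beta$, but do not recover the constant in \eqref{eq3}. For $\beta=\gamma$, for instance, Theorem 3 there gives $1/c$ in place of $2/(ec)$.

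Our proof involves no time derivative, no $L^1$ bound, and no test function depending on $\beta$. We multiply the resolvent equation $sv-\Delta v=f$ by $v^2$ to bound $\|v\|_2$, and this bounds the heat content by the spectral theorem. The exponent $\beta$ appears only at the end, in the choice of the number $s$.

Two ingredients are shared with \cite{BG}: Hardy's inequality is applied to a power of a solution, and the spectral theorem is used through the maximum of $\xi e^{-t\xi/2}$. The resolvent estimate \eqref{eq10} below is a shifted analogue of the $L^2$ case of a result of van den Berg and Carroll \cite{BC}. They showed, for open sets in $\R^m$ satisfying \eqref{eq2} with $\gamma=2$, that the torsion function is in $L^p$ if and only if $\delta\in L^{2p}$. The contribution of this note is to pass from such an estimate to the heat content, and to vary the shift instead of the exponent.

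The other two theorems of \cite{BG} take only a few more lines. The first of them (Theorem 2 in \cite{BG}) is \eqref{eq6} below with $1/4$ in place of $40/121$.

\begin{theorem}\label{The2}
Assume \eqref{eq2}. Then for all $t>0$
\begin{equation}\label{eq5}
Q_M(t)\le\int_M\left(1+\frac{4ct}{9\delta^\gamma}\right)^{-2}.
\end{equation}
In particular, if $M$ has finite volume then
\begin{equation}\label{eq6}
Q_M(t)\le{\rm vol}(M)-\frac{40}{121}\,{\rm vol}\{x\in M:\delta(x)<(2ct)^{1/\gamma}\}.
\end{equation}
\end{theorem}

The second concerns the torsional rigidity $P_M=\int_0^\infty Q_M(t)\,dt$. For open sets in $\R^m$ bounds of the following form are known \cite{BBC,BC,BG}.

\begin{theorem}\label{The3}
Assume \eqref{eq2}. Then $P_M\le c^{-1}\int_M\delta^\gamma$.
\end{theorem}

\begin{remark}
The proofs apply to any measurable function $\delta$ which is positive and finite almost everywhere and satisfies \eqref{eq2}. For an open set in $\R^m$, the mean distance function $\rho$ of Davies satisfies \eqref{eq2} with $\gamma=2$ and $c=m/4$ {\rm(}Theorem {\rm1.5.3} in {\rm\cite{D})}. With this choice Theorem \ref{The3} is Theorem {\rm7} in {\rm\cite{BG}}.
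\end{remark}

Finally we test \eqref{eq5} on the horn-shaped regions considered in \cite{BG}.

\begin{example}
Let $1/5<\alpha<1$, and let $M$ be the set of points $(x_1,x_2)\in\R^2$ with $x_1\ge1$ and $|x_2|\le x_1^{-\alpha}$.
\end{example}

As for every proper simply connected planar domain, \eqref{eq2} holds with $\gamma=2$ and $c=1/16$ (Section 1.5 in \cite{D}). Since $\delta(x)\le x_1^{-\alpha}$, \eqref{eq5} gives
\[
Q_M(t)\le2\int_0^\infty r^{-\alpha}\left(1+\frac{tr^{2\alpha}}{36}\right)^{-2}dr
=K_\alpha\,t^{(\alpha-1)/(2\alpha)},
\]
where $K_\alpha<\infty$. This is the order found in \cite{B98} as $t\to0$, whereas \eqref{eq3} yields it only with an arbitrarily small loss in the exponent.

\section{Proof of Theorem \ref{The1}}\label{sec2}

Apart from the spectral theorem we use two textbook facts (see Chapters 5 and 7 in \cite{G}).
\begin{itemize}
\item[(i)] $p_M\ge0$ and $\int_Mp_M(x,y;t)\,dy\le1$.
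\item[(ii)] If $v\in H^1_0$ is bounded, $F\in C^1(\R)$ and $F(0)=0$, then $F(v)\in H^1_0$ and $\nabla F(v)=F'(v)\nabla v$.
\end{itemize}

Let $s>0$, let $f$ be the indicator function of a compact set $K\subset M_0$, and put
\begin{equation}\label{eq7}
v=(s-\Delta)^{-1}f=\int_0^\infty e^{-s\tau}e^{\tau\Delta}f\,d\tau,
\qquad U=s+\frac{8c}{9\delta^\gamma}.
\end{equation}
Then $v\in H^1_0$, and $0\le v\le1/s$ by (i). Hence $v^2$ and $v^{3/2}$ are in $H^1_0$ by (ii). We test the equation $sv-\Delta v=f$ with $v^2$, and apply \eqref{eq2} to $v^{3/2}$:
\begin{equation}\label{eq8}
\begin{split}
\int_Mv^2\ge\int_Mfv^2&=s\int_Mv^3+2\int_Mv|\nabla v|^2\\
&=s\int_Mv^3+\frac89\int_M|\nabla v^{3/2}|^2\ge\int_MUv^3.
\end{split}
\end{equation}
The arithmetic-geometric mean inequality gives $3v^2\le2Uv^3+U^{-2}$. So $3\int_Mv^2\le2\int_Mv^2+\int_MU^{-2}$ by \eqref{eq8}, and since $v\in L^2(M)$,
\begin{equation}\label{eq10}
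\int_Mv^2\le\int_MU^{-2}.
\end{equation}

The maximum of $\xi^2e^{-t\xi}$ over $\xi\ge0$ is $4/(et)^2$. The spectral theorem for $s-\Delta$ therefore gives
\begin{equation}\label{eq11}
\langle f,e^{t\Delta}f\rangle
=e^{st}\langle v,(s-\Delta)^2e^{-t(s-\Delta)}v\rangle
\le\frac{4e^{st-2}}{t^2}\int_Mv^2.
\end{equation}
We insert \eqref{eq10} and let $K$ increase to $M_0$. The left hand side of \eqref{eq11} tends to $Q_M(t)$ by monotone convergence, so that
\begin{equation}\label{eq12}
Q_M(t)\le e^{st-2}\int_M\left(\frac{st}{2}+\frac{4ct}{9\delta^\gamma}\right)^{-2}.
\end{equation}
This also holds for $s=0$: omit the term $st/2$, and then let $s\downarrow0$.

Now put $a=\beta/\gamma\in(0,2]$, and choose $s=(2-a)/t$. By the weighted arithmetic-geometric mean inequality
\[
\frac{st}{2}+\frac{4ct}{9\delta^\gamma}
=\left(1-\frac a2\right)+\frac a2\cdot\frac{8ct}{9a\delta^\gamma}
\ge\left(\frac{8ct}{9a\delta^\gamma}\right)^{a/2}.
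\]
Hence \eqref{eq12} gives $Q_M(t)\le\left(\frac{9a}{8ect}\right)^a\int_M\delta^\beta$, which is \eqref{eq4}. \qed

\section{Proof of Theorem \ref{The2}}\label{sec3}

The choice $s=2/t$ in \eqref{eq12} gives \eqref{eq5}. The integrand in \eqref{eq5} is at most $1$ everywhere, and it is at most $(1+2/9)^{-2}=1-40/121$ where $\delta^\gamma<2ct$. This proves \eqref{eq6}. \qed

\section{Proof of Theorem \ref{The3}}\label{sec4}

We repeat the closing computation of Section 4 in \cite{BG} with the function $v$ of \eqref{eq7}. Since $s>0$, the two boundedness lemmas of that section are not needed. Testing $sv-\Delta v=f$ with $v$ and using \eqref{eq2} gives
\[
c\int_Mv^2\delta^{-\gamma}\le\int_Mfv<\infty.
\]
Since $2fv\le cv^2\delta^{-\gamma}+c^{-1}\delta^\gamma$, it follows that
\[
\int_0^\infty e^{-s\tau}\langle f,e^{\tau\Delta}f\rangle\,d\tau=\int_Mfv\le c^{-1}\int_M\delta^\gamma.
\]
As $s\downarrow0$ and $K$ increases to $M_0$, the left hand side increases to $P_M$. \qed

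\end{document}
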